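\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint,enumerate}
\usepackage[T1]{fontenc}
\usepackage[body={15cm,21.5cm},centering]{geometry}
\usepackage[colorlinks,citecolor=black,linkcolor=black,urlcolor=black]{hyperref}

\theoremstyle{plain}
\newtheorem{theor}{Theorem}[section]
\newtheorem{lem}[theor]{Lemma}
\newtheorem{prop}[theor]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[theor]{Remark}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Aa}{\boldsymbol a}
\newcommand{\calC}{\mathcal C}
\newcommand{\calK}{\mathcal K}
\newcommand{\calP}{\mathcal P}
\newcommand{\calQ}{\mathcal Q}
\newcommand{\Nc}{\mathcal N}
\newcommand{\Hf}{\mathfrak H}
\newcommand{\Ld}{\operatorname{L}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Var}{\operatorname{Var}}
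\newcommand{\loc}{{\operatorname{loc}}}
\newcommand{\cov}[2]{\operatorname{Cov}\left[{#1};{#2}\right]}
\newcommand{\step}[1]{\medskip\noindent\textit{Step} #1.}

\title[Eigenvalue fluctuations via energy estimates]{Eigenvalue fluctuations in stochastic homogenization via energy estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Duerinckx's theorem that the homogenization commutator governs the fluctuations of simple Dirichlet eigenvalues of a random elliptic operator. The moment bounds on correctors are the only input from quantitative homogenization. Large-scale regularity up to the boundary is replaced by a deterministic energy estimate, in which the two-scale expansion error is tested with its own cube. The argument also yields the convergence rates for eigenpairs and the quantitative central limit theorem, and it removes a logarithm in dimension two. We observe that the rate in the central limit theorem must depend on the decay of correlations, and we make this dependence explicit.
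\end{abstract}

\maketitle

\section{Introduction}
Let $U\subset\R^d$ be a bounded $C^{1,1}$-domain, and let $\Aa$ be a stationary random field of symmetric matrices on $\R^d$ such that, for a deterministic $\nu>0$,
\begin{equation}\label{eq:ell}
\nu\Id\,\le\,\Aa(x)\,\le\,\Id .
\end{equation}
We work with the Gaussian model of Section~\ref{sec:as}. For $0<\e\le1$, consider the Dirichlet eigenvalue problems
\[-\nabla\cdot\Aa(\tfrac\cdot\e)\nabla g_\e^k=\lambda_\e^kg_\e^k,\qquad-\nabla\cdot\bar\Aa\nabla\bar g^k=\bar\lambda^k\bar g^k\qquad\text{in $U$}.\]
The homogenized matrix is given by $\bar\Aa e_\alpha=\E[\Aa\psi_\alpha]$, where $\psi_\alpha:=\nabla\varphi_\alpha+e_\alpha$ and $\varphi_\alpha$ is the corrector. Eigenvalues are ordered increasingly and counted with multiplicity. Eigenfunctions are orthonormal in $\Ld^2(U)$, with signs such that $\int_Ug_\e^k\bar g^k\ge0$.

The convergence $\lambda_\e^k\to\bar\lambda^k$ is classical~\cite{JKO94}, and rates in the periodic case go back to Kesavan~\cite{Kesavan}. Biskup, Fukushima, and K\"onig~\cite{BFK} proved Gaussian fluctuations for eigenvalues of Anderson Hamiltonians in a homogenization regime. The divergence-form case is due to Duerinckx~\cite{D22}, who showed that, if $\bar\lambda^k$ is simple,
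\begin{equation}\label{eq:intro}
\lambda_\e^k-\E[\lambda_\e^k]\,\approx\,\int_U\Xi^\circ_{\alpha\beta}(\tfrac\cdot\e)\,\partial_\alpha\bar g^k\partial_\beta\bar g^k,\qquad\Xi_{\alpha\beta}^\circ:=e_\beta\cdot(\Aa-\bar\Aa)\psi_\alpha,
\end{equation}
with an error much smaller than $\e^{d/2}$. Here $\Xi^\circ$ is the standard homogenization commutator of~\cite{DGO1}. The proof in~\cite{D22} rests on annealed Calder\'on--Zygmund estimates on~$U$, hence on large-scale regularity up to the boundary; see~\cite{AKM,DO1} for the underlying theory and~\cite{WX,BFJR} for later work on domains.

The purpose of this note is to show that no such theory is needed once the corrector bounds are known. The proof has three ingredients.
\begin{enumerate}[(i)]
\item We differentiate the two sides of~\eqref{eq:intro} separately with respect to the noise. Both derivatives are close to the same explicit quantity. Eigenfunctions are never differentiated, and the problem reduces to $\Ld^4$ and weighted $\Ld^2$ bounds on the locally averaged gradient of the two-scale expansion error $w$.
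\smallskip\item Testing the equation for $w$ with $w^3$ and using Hardy's inequality, we find that $\int_Uw^2|\nabla w|^2$ is of order $\e^3$ for $d\ge2$. Caccioppoli's inequality on balls of radius $\e$ turns this into the required $\Ld^4$ bound at the cost of a factor $\e^{-2}$. What remains is~$\e$, the volume of the boundary layer, so nothing is lost. This is the main point (Lemma~\ref{lem:cube}). It is deterministic, and it uses that the equation is scalar.
\smallskip\item We normalize the correctors separately on each ball of a Whitney covering of $U$, which makes their growth in low dimensions harmless.
\end{enumerate}
This also dispenses with the heat kernel bounds, Gehring's lemma, and the buckling argument of~\cite{D22}. The central limit theorem is deduced directly from~(i), without quoting the scaling limit of $\Xi^\circ$.

Several of the devices are borrowed. The Hellmann--Feynman formula for the derivative of an eigenvalue is used in~\cite{BFK}, and in~\cite{D22} to bound the size of fluctuations. The computation of the derivative of the commutator follows~\cite{DGO1,DFG}. Testing with powers of the solution is Moser's idea~\cite{Moser}, and Gloria and Otto~\cite{GO} used it to bound moments of discrete corrector gradients. Distance weights are a common tool for boundary layers~\cite{KLS,WX}, and two-scale expansions glued by a partition of unity appear for instance in~\cite{FN}. The normal approximation is a second-order Poincar\'e argument~\cite{Chatterjee,NPR}, as in~\cite{DO1,DFG}.

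\medskip
Section~\ref{sec:res} contains the statements, Section~\ref{sec:tools} the results that we quote, and Section~\ref{sec:proofs} the proofs.

\subsection*{Notation}
\begin{enumerate}[$\bullet$]
\item Constants $C$, and those implicit in $\lesssim,\gtrsim,\simeq$, may depend on $d,\nu,U$ and on the data $a_0,\calC_0$ below, but never on $\e$ or on the realization. Subscripts indicate further dependence. Repeated indices $\alpha,\beta$ are summed, and $\psi V:=\psi_\alpha V_\alpha$ for a vector $V$.
\smallskip\item Functions on $U$ are extended by zero, and Lebesgue norms and integrals are over $\R^d$ by default. We set $[f]_\infty(x):=\sup_{B_1(x)}|f|$ and
\[[f]_2(x):=\Big(\fint_{B_1(x)}|f|^2\Big)^\frac12,\qquad[f](x):=\Big(\fint_{B_\e(x)}|f|^2\Big)^\frac12.\]
\item For $Y$ random and $t$ deterministic, $Y=O(t)$ means that $\|Y\|_{\Ld^q(\Omega)}\lesssim_qt$ for all $q<\infty$. For fields, this is meant uniformly at almost every point. By the inequalities of H\"older and Minkowski, such bounds can be multiplied and integrated.
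\end{enumerate}

\section{Main results}\label{sec:res}

\subsection{Assumptions}\label{sec:as}
The model is that of~\cite{D22}. Given an $\R^\kappa$-valued white noise $\xi$ on~$\R^d$, defined on a probability space $(\Omega,\mathbb P)$, we assume that
\begin{equation}\label{eq:model}
\Aa=a_0(G),\qquad G=\calC_0\ast\xi,\qquad\int[\calC_0]_\infty<\infty,
\end{equation}
where $\calC_0:\R^d\to\R^{\kappa\times\kappa}$, and where $a_0\in C^2_b(\R^\kappa)^{d\times d}$ takes symmetric values satisfying~\eqref{eq:ell}. The covariance $\calC(y):=\E[G(0)\otimes G(y)]$ then satisfies $\int[\calC]_\infty<\infty$. Rates are expressed by means of
\[\mu_d(t):=\begin{cases}1&:\ d>2,\\\log(2+t)^\frac12&:\ d=2,\\(1+t)^\frac12&:\ d=1,\end{cases}\qquad\quad\delta_\e:=\begin{cases}\e&:\ d\ge2,\\\e^\frac12&:\ d=1,\end{cases}\]
and
\[\omega_\e:=\int(1\wedge\e|y|)\,[\calC]_\infty(y)\,dy.\]
Note that $\delta_\e\le\e\mu_d(\frac1\e)$, and that $\omega_\e\to0$ as $\e\downarrow0$.

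\subsection{Convergence rate for eigenvalues and eigenfunctions}
The first statement contains~\cite[Theorem~2.2]{D22}, where the last two rates are $(\e\mu_d(\frac1\e))^{1/2}$.

\begin{theor}\label{th:conv}
If $\bar\lambda^k$ is simple, then for all $q<\infty$,
\begin{align*}
\|\lambda_\e^k-\bar\lambda^k\|_{\Ld^q(\Omega)}&\,\lesssim_{k,q}\,\e\mu_d(\tfrac1\e),\\
\|g_\e^k-\bar g^k\|_{\Ld^q(\Omega;\Ld^2(U))}&\,\lesssim_{k,q}\,\e^\frac14\delta_\e^\frac12,\\
\|\nabla g_\e^k-\psi(\tfrac\cdot\e)\nabla\bar g^k\|_{\Ld^q(\Omega;\Ld^2(U))}&\,\lesssim_{k,q}\,\delta_\e^\frac12.
\end{align*}
\end{theor}

\subsection{Eigenvalue fluctuations}
The second statement is the main theorem of~\cite{D22}, Theorem~2.3 there, with $\e\mu_d(\frac1\e)$ improved to $\delta_\e$ and with one necessary correction, which is explained in Remark~\ref{rem:omega}.

\begin{theor}\label{th:fluct}
\begin{enumerate}[(i)]
\item If $\bar\lambda^k$ is simple, then for all $q<\infty$,
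\begin{equation}\label{eq:pathwise}
\e^{-\frac d2}\Big\|\lambda_\e^k-\E[\lambda_\e^k]-\int_U\Xi_{\alpha\beta}^\circ(\tfrac\cdot\e)\,\partial_\alpha\bar g^k\partial_\beta\bar g^k\Big\|_{\Ld^q(\Omega)}\,\lesssim_{k,q}\,\delta_\e^\frac12.
\end{equation}
\item For $\chi\in C^\infty_c(\R^d)$ with $\chi(0)=1$, the limit
\begin{equation}\label{eq:GK}
\calQ_{\alpha'\beta'\alpha\beta}\,=\,\lim_{L\uparrow\infty}\int\chi(\tfrac yL)\cov{\Xi^\circ_{\alpha'\beta'}(0)}{\Xi^\circ_{\alpha\beta}(y)}dy
\end{equation}
exists and does not depend on $\chi$. Let $\bar\lambda^{k_1},\ldots,\bar\lambda^{k_n}$ be simple, set
\[X_i:=\e^{-\frac d2}\big(\lambda_\e^{k_i}-\E[\lambda_\e^{k_i}]\big),\qquad F^i:=\nabla\bar g^{k_i}\otimes\nabla\bar g^{k_i},\qquad\Sigma_{ij}:=\int_UF^i:\calQ F^j,\]
and let $\Nc_\Sigma$ be a centered Gaussian vector with the possibly singular covariance $\Sigma$. Then, in $2$-Wasserstein distance,
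\begin{equation}\label{eq:W2}
W_2(X;\Nc_\Sigma)\,\lesssim_{k_1,\ldots,k_n}\,\delta_\e^\frac12+\omega_\e^\frac12.
\end{equation}
If $\Sigma$ is invertible, $\omega_\e^{1/2}$ can be replaced by $\omega_\e$.
\end{enumerate}
\end{theor}

The exponent $\frac12$ in~\eqref{eq:pathwise} is reached without loss. In the arXiv version of~\cite{D22}, the last step of the proof goes through a Meyers estimate and gives the exponents $\frac1p$ with $p>2$.

\begin{rem}[Decay of correlations]\label{rem:omega}
If $\int|y|[\calC]_\infty(y)\,dy<\infty$, then $\omega_\e\lesssim\e$, and~\eqref{eq:W2} gives the rate $(\e\mu_d(\frac1\e))^{1/2}$ stated in~\cite{D22}. That statement omits any such condition, although the convergence rates for the covariance on which it relies do depend on the decay of $\calC$; see~\cite[Theorem~1(iii)]{DO1} and~\cite[Proposition~3.1]{DFG}.

Under~\eqref{eq:model} alone, that rate can fail. Take $d=\kappa=1$, $U=(0,1)$, $a_0(t)=(2+\sin t)^{-1}$, and $\calC_0(y)=(1+|y|)^{-9/8}$. Then $\bar\Aa=\frac12$, $\psi=\bar\Aa/\Aa$, and $\Xi^\circ=-\frac14\sin G$ has the integrable covariance $c(y)=\frac1{16}e^{-\calC(0)}\sinh\calC(y)\gtrsim(1+|y|)^{-9/8}$. For $n=1$ and $F=F^1$,
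\begin{align*}
\Sigma-\Var\Big[\e^{-\frac12}\int F\,\Xi^\circ(\tfrac\cdot\e)\Big]&=\frac12\int c(y)\|F(\cdot+\e y)-F\|_{\Ld^2}^2\,dy\\
&\ge\|F\|_{\Ld^2}^2\int_{|y|>1/\e}c\ \gtrsim\ \e^\frac18.
\end{align*}
As $W_2$ dominates the difference of standard deviations, \eqref{eq:pathwise} gives $W_2(X;\Nc_\Sigma)\gtrsim\e^{1/8}$ for small~$\e$, whereas $(\e\mu_1(\frac1\e))^{1/2}\simeq\e^{1/4}$.
\end{rem}

\section{Main tools}\label{sec:tools}

\subsection{Tools from quantitative homogenization theory}
We use only the following standard result, which is also an input of~\cite{D22}. See~\cite{GNO-reg,GNO-quant}, and~\cite[Proposition~2.2]{DO1} for the model~\eqref{eq:model}.

\begin{theor}[Correctors]\label{th:cor}
There are random scalar fields $\varphi_\alpha$ and skew-symmetric matrix fields $\sigma_\alpha$ in $H^1_\loc(\R^d)$, with stationary centered gradients and zero average on $B_1(0)$, such that $J_\alpha:=\Aa\psi_\alpha-\bar\Aa e_\alpha$ satisfies
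\[\nabla\cdot J_\alpha=0,\qquad\nabla\cdot\sigma_\alpha=J_\alpha,\qquad-\triangle\sigma_{\alpha\beta\gamma}=\partial_\beta J_{\alpha\gamma}-\partial_\gamma J_{\alpha\beta}.\]
The matrix $\bar\Aa$ is symmetric and satisfies~\eqref{eq:ell}. For all $x\in\R^d$,
\[[\psi]_2(x)=O(1),\qquad[(\varphi,\sigma)]_2(x)=O(\mu_d(|x|)).\]
\end{theor}

We also use textbook elliptic theory~\cite{GT}. In particular, Dirichlet eigenfunctions are bounded, and so are solutions of Dirichlet problems with bounded source. Moreover, $\bar g^k\in W^{2,p}(U)$ for all $p<\infty$, and interior estimates applied to $\nabla\bar g^k$ then give
\begin{equation}\label{eq:barg}
|\nabla\bar g^k|+\dist(\cdot,\partial U)|\nabla^2\bar g^k|\,\lesssim_k\,1\qquad\text{in $U$}.
\end{equation}

\subsection{Tools from Malliavin calculus}
Let $\Hf:=\Ld^2(\R^d)^\kappa$. The Malliavin derivative of a random variable $Y=Y(\xi)$ is characterized by
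\[\langle DY,\zeta\rangle_\Hf=D_\zeta Y:=\tfrac d{dt}Y(\xi+t\zeta)|_{t=0},\qquad\zeta\in\Hf.\]
The Sobolev space $\mathbb D^{1,q}$ consists of those $Y\in\Ld^q(\Omega)$ that are absolutely continuous along each direction $\zeta$, with $DY\in\Ld^q(\Omega;\Hf)$. It contains the bounded variables that are Lipschitz along~$\Hf$; see~\cite[Chapter~5]{Bogachev}. Given an independent copy $\xi'$ of $\xi$, set
\[\xi_t:=t\xi+\sqrt{1-t^2}\,\xi',\qquad SY:=\int_0^1\E[Y(\xi_t)\,|\,\xi]\,dt.\]
By Mehler's formula, $S=(1+\mathcal L)^{-1}$, where $\mathcal L$ is the Ornstein--Uhlenbeck operator. It is a contraction on each $\Ld^q(\Omega;\Hf)$, and it is self-adjoint and nonnegative for $q=2$.

\begin{prop}\label{prop:Mall}
\begin{enumerate}[(i)]
\item For $2\le q<\infty$ and $Y\in\mathbb D^{1,q}$, we have $\|Y-\E[Y]\|_{\Ld^q(\Omega)}\lesssim_q\|DY\|_{\Ld^q(\Omega;\Hf)}$.
\item For $Y,Y'\in\mathbb D^{1,2}$, we have $\cov Y{Y'}=\E[\langle DY,SDY'\rangle_\Hf]$.
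\item For centered $Y_1,\ldots,Y_n\in\mathbb D^{1,4}$, we have
\[W_2(Y;\Nc_{\Id})^2\le\sum_{i,j}\E\big[(\langle DY_i,SDY_j\rangle_\Hf-\Id_{ij})^2\big].\]
\end{enumerate}
\end{prop}

For the first two items, see e.g.~\cite[Proposition~4.1]{DO1}. The third is the bound of $W_2$ by the Stein discrepancy~\cite[Proposition~3.1]{LNP}, applied with the Stein kernel provided by~(ii). Finally, we recall the derivative of the corrector equation, e.g.~\cite[Section~3]{DFG}: the field $D_\zeta\psi_\alpha$ is the gradient in $\Ld^2(\R^d)^d$ that solves
\begin{equation}\label{eq:Dpsi}
-\nabla\cdot\Aa D_\zeta\psi_\alpha=\nabla\cdot(D_\zeta\Aa)\psi_\alpha.
\end{equation}

\section{Proof of main results}\label{sec:proofs}
From now on, $\Aa,\psi,J,\Xi^\circ$ are evaluated at $\frac\cdot\e$, and $(\varphi,\sigma)$ stands for $\e(\varphi,\sigma)(\frac\cdot\e)$. The equations of Section~\ref{sec:tools} keep their form, and $[\psi]=O(1)$. Constants may depend on the indices of the eigenvalues considered. We set
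\[\rho_\e:=\e^\frac14\delta_\e^\frac12,\qquad r:=\e+\dist(\cdot,\partial U),\qquad s:=r/\e.\]
The weight $s\ge1$ varies by a bounded factor on balls of radius $\e$, and
\begin{equation}\label{eq:s}
\int_{U+B_\e}s^{-t}\lesssim_t\e^{t\wedge1}\quad(0\le t\ne1),\qquad\int_{\R^d}s^{-d-1}\lesssim\e.
\end{equation}

\subsection{Preliminary estimates}
We begin with the estimate that replaces large-scale regularity. It holds for any coefficient field satisfying~\eqref{eq:ell}.

\begin{lem}[Cubic energy estimate]\label{lem:cube}
Let $w\in H^1_0(U)\cap\Ld^\infty(U)$ solve $-\nabla\cdot\Aa\nabla w=f+\nabla\cdot h$ in $U$, and set $K:=\|f\|_{\Ld^4(U)}+\|r^{1/2}h\|_{\Ld^4(U)}$. Then
\begin{gather}
\|w\nabla w\|_{\Ld^2}+\|w^2/r\|_{\Ld^2}\,\lesssim\,K^2,\qquad\text{in particular}\quad\|w\|_{\Ld^4}\lesssim K,\label{eq:cube1}\\
\int[\nabla w]^4\,\lesssim\,\e^{-2}K^4,\qquad\int s^\frac14|\nabla w|^2\,\lesssim\,\e^{-\frac12}K^2.\label{eq:cube2}
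\end{gather}
\end{lem}

\begin{proof}
Each bound comes from one test function.

\step1 Proof of~\eqref{eq:cube1}.\\
Let $E:=\|w\nabla w\|_{\Ld^2}$. Hardy's inequality for $w^2\in H^1_0(U)$ gives $\|w\|_{\Ld^4}^2\lesssim\|w^2/r\|_{\Ld^2}\lesssim E$. Testing the equation with $w^3$, we get
\[E^2\,\lesssim\,\int|w\nabla w|\,|r^{-\frac12}w|\,|r^\frac12h|+\int|f||w|^3\,\lesssim\,E^\frac32K,\]
that is, $E\lesssim K^2$.

\step2 The $\Ld^4$ bound.\\
Fix $x\in\R^d$ and let $B':=B_{2\e}(x)$. If $B'\subset U$, define $c\in\R$ by $c|c|=\fint_{B'}w|w|$. Otherwise, set $c=0$. In both cases,
\[\fint_{B'}(w-c)^4\,\lesssim\,\e^2\fint_{B'}\big(w^2|\nabla w|^2+w^4/r^2\big).\]
In the first case, this follows from $(w-c)^2\le2\big|w|w|-c|c|\big|$ and from Poincar\'e's inequality for $w|w|$. In the second case, it holds because $r\le5\e$ on $B'\cap U$. Caccioppoli's inequality reads
\[[\nabla w]^2(x)\,\lesssim\,\fint_{B'}\big(\e^{-2}(w-c)^2+|h|^2+\e^2f^2\big).\]
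Squaring, and using Jensen's inequality and $\e\le r\wedge1$, we obtain
\[[\nabla w]^4(x)\,\lesssim\,\e^{-2}\fint_{B'}\big(w^2|\nabla w|^2+w^4/r^2+r^2|h|^4+f^4\big).\]
It remains to integrate in $x$ and to use~\eqref{eq:cube1}.

\step3 The weighted bound.\\
Test the equation with $r^{1/4}w$. As $|\nabla r|\le1$, Young's inequality and~\eqref{eq:cube1} give
\[\int r^\frac14|\nabla w|^2\,\lesssim\,\int_Ur^{-\frac34}\big(w^2/r+r|h|^2+r^3f^2\big)\,\lesssim\,\|r^{-\frac34}\|_{\Ld^2(U)}K^2.\]
By~\eqref{eq:s}, the last norm is $\lesssim\e^{-1/4}$.
\end{proof}

The next two lemmas are consequences of the classical theorems of De Giorgi--Nash and of Meyers~\cite{Meyers}.

\begin{lem}[Pointwise corrector bounds]\label{lem:point}
The fields $\varphi,\sigma$ are almost surely locally bounded, and $(\varphi,\sigma)(x)-\fint_{B_\e(y)}(\varphi,\sigma)=O\big(\e\mu_d(\frac{|x-y|}\e)\big)$.
\end{lem}

\begin{proof}
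By scaling and stationarity, we may take $\e=1$ and $y=0$. As $\psi_\alpha$ is the gradient of an $\Aa$-harmonic function, the De Giorgi--Nash theorem and Caccioppoli's inequality give $\fint_{B_t(x)}|\psi|\lesssim t^{c-1}[\psi]_2(x)$ for $t\le1$, with $c=c(d,\nu)>0$. Each component $v$ of $(\varphi,\sigma)$ solves an equation $\triangle v=\nabla\cdot H$ with $|H|\lesssim1+|\psi|$, so that $|\frac d{dt}\fint_{\partial B_t(x)}v|\le\fint_{\partial B_t(x)}|H|$. At Lebesgue points, summing over dyadic annuli, we deduce
\[|v(x)|\,\lesssim\,[v]_2(x)+\int_{B_1(x)}|x-\cdot|^{1-d}|H|\,\lesssim\,[v]_2(x)+1+[\psi]_2(x),\]
and Theorem~\ref{th:cor} applies.
\end{proof}

\begin{lem}[Meyers estimate]\label{lem:Meyers}
There are $2<p\le4$ and $0<\theta\le\frac18$, independent of $\e$, such that for $h\in\Ld^2(\R^d)^d$ the solution $\nabla z\in\Ld^2(\R^d)^d$ of $-\nabla\cdot\Aa\nabla z=\nabla\cdot h$ in $\R^d$ satisfies
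\[\int|\nabla z|^p\lesssim\int|h|^p,\qquad\int s^{\pm\theta}|\nabla z|^2\lesssim\int s^{\pm\theta}|h|^2.\]
\end{lem}

\begin{proof}
Let $\calP$ be the orthogonal projection onto gradients. We have $|\Id-\Aa|\le1-\nu$ and $\nabla z=-\sum_{j\ge0}(\calP(\Id-\Aa))^j\calP h$. The weights $s^{\pm1/2}$ are in the Muckenhoupt class $A_2$, uniformly in $\e$: on a ball of radius $t$, either $r$ is comparable to a constant, or $r\le3t$ and $\fint r^{-1/2}\lesssim t^{-1/2}$. Hence $\calP$ is bounded on $\Ld^2(s^{\pm1/2}dx)$, as well as on $\Ld^4$; see~\cite[Chapter~V]{Stein}. It has norm $1$ on $\Ld^2$. By interpolation, its norms on $\Ld^p$ and $\Ld^2(s^{\pm\theta}dx)$ are at most $1+\nu$ if $p-2$ and $\theta$ are small, and the series then converges in these spaces.
\end{proof}

The following two-scale expansion will serve both for the eigenfunctions and for the commutator.

\begin{lem}[Two-scale expansion]\label{lem:2sc}
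Let $V\in C^1(U)^d$ be deterministic and such that $|V|+\dist(\cdot,\partial U)|\nabla V|\lesssim1$. There exist a random function $\Phi\in H^1_0(U)\cap\Ld^\infty(U)$ and random vector fields $h,\ell$ on $U$ such that $V+\nabla\Phi=\psi V+\ell$,
\begin{equation}\label{eq:2sc}
\int\nabla v\cdot\big((\Aa-\bar\Aa)V+\Aa\nabla\Phi\big)=\int\nabla v\cdot h\qquad\text{for all $v\in H^1_\loc(\R^d)$},
\end{equation}
and
\begin{gather}
\|\Phi\|_{\Ld^4}+\|r^\frac12h\|_{\Ld^4}=O(\rho_\e),\label{eq:2sc1}\\
\int\Big(s^\frac18\big(|h|^2+[\ell]^2\big)+|h|^4+[\ell]^4\Big)=O(\delta_\e).\label{eq:2sc2}
\end{gather}
\end{lem}

\begin{proof}
For $W\in C^1_c(U)^d$, the relation $\nabla\cdot\sigma_\alpha=J_\alpha$ gives the usual identity
\begin{equation}\label{eq:basic}
(\Aa-\bar\Aa)W+\Aa\nabla(\varphi_\alpha W_\alpha)=(\Aa\varphi_\alpha-\sigma_\alpha)\nabla W_\alpha+\nabla\cdot(\sigma_\alpha W_\alpha).
\end{equation}
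The last term has compact support and is divergence-free by skew-symmetry. All this remains true if averages are subtracted from $\varphi,\sigma$.

Take a Whitney partition of unity $\{\chi_j\}_j$ of $U$. Thus $\chi_j\ge0$ is smooth and supported in a ball $B_{r_j}(x_j)\subset U$ on which $\dist(\cdot,\partial U)\simeq r_j$, these balls have bounded overlap, and $|\nabla\chi_j|\lesssim1/r_j$. Keep only the finitely many indices with $r_j\ge\e$, and let $\eta:=\sum_j\chi_j$. Then $\eta=1$ on $U\cap\{s>C\}$. With $(\varphi^j,\sigma^j):=(\varphi,\sigma)-\fint_{B_\e(x_j)}(\varphi,\sigma)$, define
\begin{align*}
\Phi&:=\textstyle\sum_j\varphi_\alpha^j\chi_jV_\alpha,\\
h&:=\textstyle(1-\eta)(\Aa-\bar\Aa)V+\sum_j(\Aa\varphi_\alpha^j-\sigma_\alpha^j)\nabla(\chi_jV_\alpha),\\
\ell&:=\textstyle-(1-\eta)V_\alpha\nabla\varphi_\alpha+\sum_j\varphi_\alpha^j\nabla(\chi_jV_\alpha).
\end{align*}
Leibniz' rule gives $V+\nabla\Phi=\psi V+\ell$, and summing~\eqref{eq:basic} over $W=\chi_jV$ gives~\eqref{eq:2sc}.

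Let $\gamma:=\frac18$ if $d\ge2$, and $\gamma:=\frac12$ if $d=1$. On $B_{r_j}(x_j)$ we have $|\nabla(\chi_jV)|\lesssim(\e s)^{-1}$, and Lemma~\ref{lem:point} yields $(\varphi^j,\sigma^j)=O(\e s^\gamma)$. Hence
\[\Phi=O(\e^{1-\gamma})=O(\rho_\e),\qquad|h|+[\ell]=O(s^{\gamma-1}).\]
The estimates follow, since by~\eqref{eq:s} we have in every dimension
\[\e^2\int_Us^{4\gamma-2}\lesssim\rho_\e^4,\qquad\int_{U+B_\e}s^{4\gamma-4}\le\int_{U+B_\e}s^{\frac18+2\gamma-2}\lesssim\delta_\e.\qedhere\]
\end{proof}

\subsection{Convergence of eigenvalues and eigenfunctions}
Fix $k$ such that $\bar\lambda^k$ is simple. We write $\lambda,g,\bar\lambda,\bar g$ for $\lambda_\e^k,g_\e^k,\bar\lambda^k,\bar g^k$, and we set $R:=\nabla g-\psi\nabla\bar g$. By the min-max principle, $\lambda\simeq1$.

\begin{prop}\label{prop:eigen}
The probability that $\lambda$ is not simple is $\lesssim_m\e^m$ for all $m$, and
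\begin{gather}
|\lambda-\bar\lambda|+\|g-\bar g\|_{\Ld^2}=O(\rho_\e),\label{eq:eigen1}\\
\int\big(s^\frac18[R]^2+[R]^4\big)=O(\delta_\e).\label{eq:eigen2}
\end{gather}
\end{prop}

\begin{proof}
Let $T,\bar T$ be the inverses on $\Ld^2(U)$ of the Dirichlet operators $-\nabla\cdot\Aa\nabla$ and $-\nabla\cdot\bar\Aa\nabla$. By~\eqref{eq:barg}, Lemma~\ref{lem:2sc} applies to $V=\nabla\bar g^i$ and provides fields $\Phi^i,h^i,\ell^i$.

\step1 Simplicity and proof of~\eqref{eq:eigen1}.\\
By~\eqref{eq:2sc}, the function $w^i:=\bar\lambda^iT\bar g^i-\bar g^i-\Phi^i$ solves $-\nabla\cdot\Aa\nabla w^i=\nabla\cdot h^i$. Thus~\eqref{eq:cube1} and~\eqref{eq:2sc1} give $\|(T-\bar T)\bar g^i\|_{\Ld^2}=O(\rho_\e)$ for each fixed $i$.

Let $4c:=\inf_{j\ne k}|1/\bar\lambda^j-1/\bar\lambda|>0$, and let $\pi$ be the orthogonal projection onto the span of $\bar g^1,\ldots,\bar g^N$. Since $T,\bar T$ are uniformly bounded from $\Ld^2(U)$ to $H^1_0(U)$, we have in operator norm
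\[\|(T-\bar T)(\Id-\pi)\|=\|(\Id-\pi)(T-\bar T)\|\lesssim(\bar\lambda^N)^{-\frac12}.\]
Fix a deterministic $N\ge k$, independent of $\e$, for which this norm is at most $c$. By the above, $Z:=\|(T-\bar T)\pi\|=O(\rho_\e)$. By Markov's inequality, the event $Z>\frac c2$ has probability $\lesssim_m\e^m$ for all $m$.

Suppose that $Z\le\frac c2$. The min-max principle gives $|1/\lambda_\e^j-1/\bar\lambda^j|<2c$ for all $j$. Hence $|1/\lambda_\e^j-1/\bar\lambda|<2c$ holds exactly for $j=k$, and $\lambda$ is simple. Moreover,
\[\sum_j\Big(\frac1{\lambda_\e^j}-\frac1{\bar\lambda}\Big)^2\Big(\int g_\e^j\bar g\Big)^2=\|(T-\bar T)\bar g\|_{\Ld^2}^2\le Z^2.\]
The terms $j\ne k$ give $\frac12\|g-\bar g\|_{\Ld^2}^2\le1-(\int g\bar g)^2\le(\frac Z{2c})^2\le\frac1{16}$, and the term $j=k$ then gives $|\lambda-\bar\lambda|\lesssim Z$. So $|\lambda-\bar\lambda|+\|g-\bar g\|_{\Ld^2}\lesssim Z$. This bound is trivial if $Z>\frac c2$, and~\eqref{eq:eigen1} follows.

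\step2 Proof of~\eqref{eq:eigen2}.\\
The function $w:=g-\bar g-\Phi^k$ satisfies $\|w\|_{\Ld^2}=O(\rho_\e)$ and
\[-\nabla\cdot\Aa\nabla w=f+\nabla\cdot h^k,\qquad f:=\lambda g-\bar\lambda\bar g=\lambda(w+\Phi^k)+(\lambda-\bar\lambda)\bar g.\]
Lemma~\ref{lem:cube} thus applies with a finite $K\le C\|w\|_{\Ld^4}+O(\rho_\e)$. The interpolation inequality $\|v\|_{\Ld^2}\le t\|\nabla v\|_{\Ld^2}+C_t\|v\|_{\Ld^1}$ for $v=w^2$, together with~\eqref{eq:cube1}, gives for all $t>0$,
\[\|w\|_{\Ld^4}^2\le CtK^2+C_t\|w\|_{\Ld^2}^2.\]
Choosing $t$ small, we get $K=O(\rho_\e)$. As $R=\nabla w+\ell^k$, the bounds~\eqref{eq:cube2} and~\eqref{eq:2sc2} yield
\[\int s^\frac18[R]^2=O(\delta_\e),\qquad\int[R]^4=O(\delta_\e+\e^{-1}\delta_\e^2).\]
This is~\eqref{eq:eigen2} if $d\ge2$. If $d=1$, then $\psi=\bar\Aa/\Aa$ and $\|\Aa g'\|_{H^1(U)}\lesssim1$, so that $|R|\lesssim1$ and the first of the two bounds suffices.
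\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:conv}]
Only the eigenvalue rate for $d\ge2$ is not contained in Proposition~\ref{prop:eigen}. It is not needed for Theorem~\ref{th:fluct}, and it follows from the duality argument of~\cite{Kesavan,D22}. Apply~\eqref{eq:basic} to $W=\eta\nabla\bar g$, with $\eta$ as in the proof of Lemma~\ref{lem:2sc}, and integrate against $\nabla g$. The two eigenvalue equations give
\[(\lambda-\bar\lambda)\int g\bar g=\int(\psi\nabla\bar g+R)\cdot H-\lambda\int g\varphi_\alpha W_\alpha,\]
where $H:=(1-\eta)(\Aa-\bar\Aa)\nabla\bar g+(\Aa\varphi_\alpha-\sigma_\alpha)\nabla W_\alpha$. Let $\mu:=\mu_d(\frac1\e)$. On $U$, Lemma~\ref{lem:point} gives $(\varphi,\sigma)=O(\e\mu)$, hence $H=O(\mu\mathbf 1_{s\le C}+\e\mu|\nabla^2\bar g|)$. As $\bar g\in H^2(U)$, we deduce $\int[\psi][H]=O(\e\mu)$ and $\|H\|_{\Ld^2}=O(\e^{1/2}\mu)$. Since $\|R\|_{\Ld^2}=O(\e^{1/2})$, the right-hand side above is $O(\e\mu)$. Finally, $1-\int g\bar g=\frac12\|g-\bar g\|_{\Ld^2}^2=O(\e^{3/2})$.
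\end{proof}

\subsection{Eigenvalue fluctuations}
For a unit vector $\zeta\in\Hf$, let $b_\zeta:=[\calC_0\ast\zeta]_\infty(\frac\cdot\e)$, so that $|D_\zeta\Aa|\lesssim b_\zeta(x)$ on $B_\e(x)$. By~\eqref{eq:model} and Young's convolution inequality,
\begin{equation}\label{eq:b}
\|b_\zeta\|_{\Ld^\infty}\lesssim1,\qquad\|b_\zeta\|_{\Ld^2}\lesssim\e^\frac d2.
\end{equation}
Therefore, for all vector fields $Y,Y'$,
\begin{equation}\label{eq:bilin}
\e^{-\frac d2}\Big|\int Y\cdot(D_\zeta\Aa)Y'\Big|\,\lesssim\,\e^{-\frac d2}\int b_\zeta[Y][Y']\,\lesssim\,\big\|[Y][Y']\big\|_{\Ld^2}.
\end{equation}
Given a deterministic matrix field $F\in C^1(U)^{d\times d}$ with $|F|+\dist(\cdot,\partial U)|\nabla F|\lesssim1$, we define a centered random variable $I(F)$ and a random element $u(F)$ of $\Hf$ by
\[I(F):=\e^{-\frac d2}\int F_{\alpha\beta}\Xi^\circ_{\alpha\beta},\qquad\langle u(F),\zeta\rangle_\Hf:=\e^{-\frac d2}\int F_{\alpha\beta}\,\psi_\beta\cdot(D_\zeta\Aa)\psi_\alpha.\]
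By~\eqref{eq:bilin}, $\|u(F)\|_\Hf=O(1)$.

\begin{proof}[Proof of Theorem~\ref{th:fluct}(i)]
We shall prove
\begin{align}
\|\e^{-\frac d2}D\lambda-u(\nabla\bar g\otimes\nabla\bar g)\|_\Hf^2&=O(\delta_\e),\label{eq:Dlambda}\\
\|DI(F)-u(F)\|_\Hf^2&=O(\delta_\e).\label{eq:DI}
\end{align}
By~\eqref{eq:barg}, we may take $F=\nabla\bar g\otimes\nabla\bar g$. Proposition~\ref{prop:Mall}(i), applied to $\e^{-d/2}\lambda-I(F)$, then gives~\eqref{eq:pathwise}.

\step1 With $p,\theta$ as in Lemma~\ref{lem:Meyers}, every random field $Y$ satisfies
\begin{equation}\label{eq:prod}
\int[\psi]^2[Y]^2\,\le\,\int\big(s^\theta[Y]^2+[Y]^p\big)+O(\e).
\end{equation}
Indeed, distinguishing whether $[\psi]^2\le s^\theta$ or not, and using Young's inequality in the second case, we find
\[[\psi]^2[Y]^2\,\le\,s^\theta[Y]^2+[Y]^p+[\psi]^\frac{2p}{p-2}\big(s^{-\theta}[\psi]^2\big)^\frac{d+1}\theta.\]
The last term is $O(s^{-d-1})$, so its integral is $O(\e)$ by~\eqref{eq:s}. We also note that $s^\theta[Y]^2+[Y]^p\le2s^{1/8}[Y]^2+[Y]^4$.

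\step2 Proof of~\eqref{eq:Dlambda}.\\
By the min-max principle, $\lambda$ is a Lipschitz function of $\Aa\in\Ld^\infty$. By~\eqref{eq:b}, it is thus Lipschitz along $\Hf$, with $\|D\lambda\|_\Hf\lesssim1$. The left-hand side of~\eqref{eq:Dlambda} is therefore $O(\e^{-d})$, and Proposition~\ref{prop:eigen} allows us to discard the event that $\lambda$ is not simple. When $\lambda$ is simple, the Hellmann--Feynman formula gives
\[D_\zeta\lambda=\int\nabla g\cdot(D_\zeta\Aa)\nabla g=\int\psi\nabla\bar g\cdot(D_\zeta\Aa)\psi\nabla\bar g+\int R\cdot(D_\zeta\Aa)(R+2\psi\nabla\bar g).\]
By~\eqref{eq:bilin}, the left-hand side of~\eqref{eq:Dlambda} is then $\lesssim\int([R]^4+[\psi]^2[R]^2)$. This is $O(\delta_\e)$ by~\eqref{eq:prod} and~\eqref{eq:eigen2}.

\step3 Proof of~\eqref{eq:DI}.\\
For each $\alpha$, apply Lemma~\ref{lem:2sc} to $V^\alpha:=F_{\alpha\beta}e_\beta$, and now denote the resulting fields by $\Phi^\alpha,h^\alpha,\ell^\alpha$. Let $\nabla z^\alpha\in\Ld^2(\R^d)^d$ solve $-\nabla\cdot\Aa\nabla z^\alpha=\nabla\cdot h^\alpha$ in $\R^d$. Using~\eqref{eq:2sc}, the equation for $z^\alpha$, and then~\eqref{eq:Dpsi}, we get
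\[\int D_\zeta\psi_\alpha\cdot(\Aa-\bar\Aa)V^\alpha=-\int D_\zeta\psi_\alpha\cdot\Aa\nabla(\Phi^\alpha+z^\alpha)=\int\nabla(\Phi^\alpha+z^\alpha)\cdot(D_\zeta\Aa)\psi_\alpha.\]
Since $I(F)=\e^{-d/2}\int V^\alpha\cdot(\Aa-\bar\Aa)\psi_\alpha$ and $V^\alpha+\nabla\Phi^\alpha=F_{\alpha\beta}\psi_\beta+\ell^\alpha$, this means that
\[D_\zeta I(F)-\langle u(F),\zeta\rangle_\Hf=\e^{-\frac d2}\int(\ell^\alpha+\nabla z^\alpha)\cdot(D_\zeta\Aa)\psi_\alpha.\]
By~\eqref{eq:2sc2} and Lemma~\ref{lem:Meyers}, the field $Y=\ell^\alpha+\nabla z^\alpha$ satisfies $\int(s^\theta[Y]^2+[Y]^p)=O(\delta_\e)$. We conclude by~\eqref{eq:bilin} and~\eqref{eq:prod}.
\end{proof}

In~\cite{D22}, the central limit theorem is obtained by quoting the scaling limit of $\Xi^\circ$. The statements in~\cite{DO1,DFG} concern one smooth test function, whereas the $F^i$ jump across $\partial U$ and $\Sigma$ may be singular. We therefore give a direct proof.

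\begin{proof}[Proof of Theorem~\ref{th:fluct}(ii)]
Let $u_i:=u(F^i)$ and $\tau_{ij}:=\langle u_i,Su_j\rangle_\Hf$. By~\eqref{eq:Dlambda},
\begin{equation}\label{eq:tau}
\langle DX_i,SDX_j\rangle_\Hf=\tau_{ij}+O(\delta_\e^\frac12).
\end{equation}
The tensor $\calQ$ is constructed in Step~1 and identified with~\eqref{eq:GK} in Step~4.

\step1 Expectation of $\tau$.\\
In unscaled variables, let $M_{\alpha\beta}$ be the stationary $\R^\kappa$-valued field with components $\psi_\beta\cdot\partial_la_0(G)\psi_\alpha$, and set
\[\calK_{\alpha'\beta'\alpha\beta}(y):=\int_0^1\E\big[M_{\alpha'\beta'}(0;\xi)\cdot\calC(y)M_{\alpha\beta}(y;\xi_t)\big]\,dt.\]
By stationarity, we may average over the base point, so that
\[\int_{B_1(y)}\E\big[|M(0;\xi)||M(\cdot;\xi_t)|\big]\le\E\Big[\fint_{B_1(0)}|M(\cdot;\xi)|\int_{B_2(y)}|M(\cdot;\xi_t)|\Big]\lesssim1.\]
Hence $\int_{B_1(y)}|\calK|\lesssim[\calC]_\infty(y)$, and we can define $\calQ:=\int\calK$. The definitions of $u$ and $S$ give
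\[\E[\tau_{ij}]=\iint F^i(x):\calK(y)F^j(x+\e y)\,dx\,dy.\]
As $F^j\in W^{1,1}(U)$, its extension by zero has bounded variation, and therefore $\|F^j(\cdot+\e y)-F^j\|_{\Ld^1}\lesssim1\wedge\e|y|$. Since $F^i$ is bounded, we obtain
\begin{equation}\label{eq:mean}
|\E[\tau]-\Sigma|\,\lesssim\,\int(1\wedge\e|y|)|\calK(y)|\,dy\,\lesssim\,\e+\omega_\e.
\end{equation}
In particular, $\Sigma$ is symmetric and nonnegative.

\step2 Variance of $\tau$.\\
For unit vectors $\zeta,\zeta'\in\Hf$, we have
\[\langle D_{\zeta'}u_i,\zeta\rangle_\Hf=\e^{-\frac d2}\int_UF^i_{\alpha\beta}\Big(\psi_\beta\cdot(D_{\zeta'}D_\zeta\Aa)\psi_\alpha+2D_{\zeta'}\psi_\beta\cdot(D_\zeta\Aa)\psi_\alpha\Big).\]
We use that $1\lesssim(\e s)^{-\theta}$ on $U$, and apply Lemma~\ref{lem:Meyers} with weight $s^{-\theta}$ to~\eqref{eq:Dpsi}. This gives
\[|\langle D_{\zeta'}u_i,\zeta\rangle_\Hf|\,\lesssim\,\e^{-\frac d2-\theta}\sup_{\|\zeta''\|_\Hf=1}\int b_{\zeta''}^2\,s^{-\theta}[\psi]^2.\]
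Let $m:=\frac{d+1}\theta$ and $\Theta:=\|s^{-\theta}[\psi]^2\|_{\Ld^m}$, so that $\Theta=O(1)$ by~\eqref{eq:s}. By H\"older's inequality and~\eqref{eq:b}, the last integral is $\lesssim\e^{d-d/m}\Theta\le\e^{d-\theta}\Theta$. As $\theta\le\frac18$, we get
\[\|D_{\zeta'}u_i\|_\Hf\,\lesssim\,\e^{\frac d2-2\theta}\Theta\,\le\,\delta_\e^\frac12\Theta.\]
Viewed as a function of $(\xi,\xi')$, the variable $A_t:=\langle u_i(\xi),u_j(\xi_t)\rangle_\Hf$ thus has a Malliavin derivative of norm at most
\[C\delta_\e^\frac12\big(\Theta(\xi)\|u_j(\xi_t)\|_\Hf+\Theta(\xi_t)\|u_i(\xi)\|_\Hf\big)=O(\delta_\e^\frac12).\]
By Proposition~\ref{prop:Mall}(i), $\Var[A_t]\lesssim\delta_\e$. Since $\tau_{ij}=\int_0^1\E[A_t|\xi]\,dt$, it follows that $\Var[\tau_{ij}]\lesssim\delta_\e$.

\step3 Proof of~\eqref{eq:W2}.\\
By~\eqref{eq:tau} and the first two steps, $\|\langle DX_i,SDX_j\rangle_\Hf-\Sigma_{ij}\|_{\Ld^2(\Omega)}\lesssim\delta_\e^{1/2}+\omega_\e$. Let $\Pi$ be the orthogonal projection onto the range of $\Sigma$. Applying Proposition~\ref{prop:Mall}(iii) in that subspace to $\Sigma^{-1/2}\Pi X$, we get
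\[W_2(\Pi X;\Nc_\Sigma)\lesssim\delta_\e^\frac12+\omega_\e.\]
This settles the invertible case. For a unit vector $v\in\ker\Sigma$, Proposition~\ref{prop:Mall}(ii), \eqref{eq:Dlambda}, and~\eqref{eq:mean} give
\[\E[(v\cdot X)^2]=\|S^\frac12D(v\cdot X)\|_{\Ld^2(\Omega;\Hf)}^2\le2\,v\cdot\E[\tau]v+C\delta_\e\lesssim\delta_\e+\omega_\e.\]
Hence $\|X-\Pi X\|_{\Ld^2(\Omega)}^2\lesssim\delta_\e+\omega_\e$. As $\omega_\e\lesssim1$, the bound~\eqref{eq:W2} follows.

\step4 Proof of~\eqref{eq:GK}.\\
The estimates~\eqref{eq:DI} and~\eqref{eq:mean} apply equally to test fields $F,F'\in C_c^\infty(\R^d)^{d\times d}$, with $U$ replaced by a ball containing their supports. By Proposition~\ref{prop:Mall}(ii), they give $\cov{I(F)}{I(F')}\to\int F:\calQ F'$ as $\e\downarrow0$. Choose $F=\chi_1e_{\alpha'}\otimes e_{\beta'}$ and $F'=\chi_2e_\alpha\otimes e_\beta$. We find that the limit in~\eqref{eq:GK} exists and equals $\chi(0)\calQ_{\alpha'\beta'\alpha\beta}$ for $\chi(y)=\int\chi_1(x)\chi_2(x+y)\,dx$. By the Dixmier--Malliavin theorem~\cite{DM}, every $\chi\in C^\infty_c(\R^d)$ is a finite sum of such functions.
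\end{proof}

\end{document}
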